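# The closure of polynomials for monotone weights: a complete description and sharp counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alpay and Ivanisvili recently constructed an even increasing weight with finite logarithmic integral for which some entire function of zero exponential type cannot be approximated by polynomials. We characterize all such weights. More generally, we determine the closure of the polynomials, in the weighted uniform and $L^p$ norms, for every even monotone weight $W$. The answer is given by the equation $y''=(y-\log W(e^t))_+$. When approximation fails, the codimension is infinite. It cannot fail if $\log W$ has order less than one, but it can fail for submultiplicative weights. We find the sharp growth thresholds, both for monotone and for submultiplicative weights.

## 1. Introduction

A *weight* is an even continuous function $W:\mathbb R\to[1,\infty)$, nondecreasing on $[0,\infty)$, such that $\omega=\log W$ satisfies $\omega(x)/\log x\to\infty$ as $x\to\infty$. Throughout, $X$ is any one of the spaces
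$$
C_W^0=\{f: f/W\in C_0(\mathbb R)\},\qquad L_W^p=\{f:f/W\in L^p(\mathbb R)\},\quad 1\le p<\infty,
$$
normed by the norm of $f/W$. Let $\mathcal P_X$ be the closure of the polynomials in $X$, and let $\mathcal E$ be the class of entire functions of zero exponential type. We write $M_F(r)=\max_{|z|=r}|F(z)|$ and $F_\theta(z)=F(\theta z)$. Some results assume
$$
\int_1^\infty \frac{\omega(x)}{x^2}\,dx<\infty. \tag{L}
$$

### Previous results

Under (L) one has $\mathcal P_X\subset\mathcal E\cap X$. Equality for regular weights goes back to Khachatryan [6], Koosis [7], and Levinson and McKean [9]. Borichev [3] proved equality in every $X$ when $W$ satisfies (L) and is log-convex, meaning that $\omega(e^t)$ is convex. He asked whether monotonicity suffices.

Alpay and Ivanisvili [1] answered this negatively. They constructed one strictly increasing weight satisfying (L), and one $F\in\mathcal E$ that lies in every $X$ but in no $\mathcal P_X$. For their weight, both $\omega(2x)/\omega(x)$ and $\omega(x)(\log x)/x$ are unbounded.

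For Bernstein's problem, which asks when $\mathcal P_X=X$, there are general criteria of Akhiezer–Bernstein, Mergelyan, de Branges and Poltoratski; see [4, 5, 8, 10]. They involve an extremal problem over all polynomials, or the existence of a suitable entire function or sequence. For monotone weights, density is decided neither by the logarithmic integral of $W$ (a remark of Koosis [7], see [1]) nor by that of its log-convex minorant [2].

### New results

Put $\phi(t)=\omega(e^t)$ for $t\ge0$. For $\lambda\ge0$, let $y_\lambda$ be the solution on $[0,\infty)$ of
$$
y''=(y-\phi)_+,\qquad y(0)=\lambda,\quad y'(0)=0. \tag{1.1}
$$
Call a solution *critical* if $y(t)/t\to\infty$ and $e^{-t}y(t)\to0$. Say that $W$ has *type I, II or III* if (1.1) has, respectively, no critical solution, exactly one, or more than one.

**Theorem 1.** *Let $W$ be any weight.*

1. *If $W$ has type I, then $\mathcal P_X=X$.*
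2. *If $W$ has type II, then $\mathcal P_X=\mathcal E\cap X$.*
3. *If $W$ has type III, then $\mathcal P_X$ has infinite codimension in $\mathcal E\cap X$. In fact, there is one $f\in\mathcal E$ whose dilates $f_\theta$, $0<\theta\le1$, belong to every $X$ and are linearly independent modulo every $\mathcal P_X$.*

*In types II and III there is a smallest critical solution $y_*$, and*
$$
\mathcal P_X=\{F\in X:\ F\text{ is entire and }\log^+M_F(r)=O(y_*(\log r))\}. \tag{1.2}
$$
*Condition (L) excludes type I. Two weights with $\omega_1\asymp\omega_2$ at infinity have the same type.*

Thus the counterexamples to Borichev's question are exactly the weights of type III satisfying (L). The answer does not depend on $X$, and finite positive codimension never occurs. The criterion is effective, as the next two theorems show.

**Theorem 2.** *Let $W$ be a weight satisfying (L). Then $\mathcal P_X=\mathcal E\cap X$ if, for some $\varepsilon>0$,*
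$$
\int_x^\infty\frac{\omega(r)}{r^2}\,dr=O\big((\omega(x)/x)^{\varepsilon}\big),\qquad x\to\infty. \tag{1.3}
$$
*The same conclusion holds in each of the following cases:*

- (a) *$\omega(x)=O(x^\rho)$ for some $\rho<1$;*
- (b) *$W(x+x')\le W(x)W(x')$ for all $x,x'$, and $\omega(x)=O(x/(\log x)^q)$ for some $q>1$;*
- (c) *$\liminf_{x\to\infty}\omega(Ax)/\omega(x)>1$ for some $A>1$;*
- (d) *$\omega\asymp\log W_1$ at infinity for some log-convex weight $W_1$.*

The growth conditions in (a) and (b) are both sharp.

**Theorem 3.** *Let $\eta$ be any positive function with $\eta(x)\to0$ as $x\to\infty$. For each of the following two properties there is a weight of type III that has this property, satisfies (L), and is strictly increasing on $[0,\infty)$:*

- (a) *$W$ is real analytic, and $\omega(x)\le x^{1-\eta(x)}$ for large $x$;*
- (b) *$\omega$ is concave on $[0,\infty)$, so that $W$ is submultiplicative, and $\omega(x)\le x/(\log x)^{1+\eta(x)}$ for large $x$.*

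Together with Theorem 1, either part strengthens the main theorem of [1]. The additional assertion in [1] on exponentials with small frequencies holds for all of $\mathcal E\cap X$, by the theorem of de Branges quoted there.

The proofs use only standard real, complex and functional analysis. Section 2 studies (1.1). Section 3 compares its solutions with entire functions, up to constant factors in the exponent. Section 4 shows that these factors do not affect approximation. Sections 5 and 6 prove Theorems 2 and 3.

**Notation.** Put $\langle z\rangle=2+|z|$. We use the auxiliary space
$$
X_0=C_V^0,\qquad V(x)=W(x)/(1+x^2),
$$
which embeds continuously in every $X$. The letter $Z$ denotes $X_0$ or any $X$.

## 2. The differential equation

The right side of (1.1) is Lipschitz in $y$. Hence solutions are global and unique, and depend continuously on $\lambda$. Picard iteration in
$$
y(t)=\lambda+\int_0^t(t-s)(y(s)-\phi(s))_+\,ds
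$$
shows that $y_\lambda(t)$ is nondecreasing and convex in $\lambda$. It is also nondecreasing and convex in $t$. Since $y-y''=\min(y,\phi)$,
$$
(e^t(y-y'))'=e^t\min(y,\phi),\qquad (e^{-t}(y+y'))'=-e^{-t}\min(y,\phi).
$$
Consequently
$$
0\le y'\le y,\qquad y(t+s)\le e^sy(t)\quad(s\ge0), \tag{2.1}
$$
and there is a constant $\tau(\lambda)\ge0$ with
$$
e^{-t}(y+y')(t)=\tau(\lambda)+\int_t^\infty e^{-s}\min(y,\phi)\,ds. \tag{2.2}
$$
If $\tau(\lambda)=0$, then $y_\lambda=o(e^t)$. Otherwise $y_\lambda\ge\tau(\lambda)e^t/2$.

Define
$$
\lambda_*=\sup\{\lambda:\ y_\lambda=O(t)\}.
$$
A *subsolution* is a function $m\in C^1[0,\infty)$ such that $m'$ is locally absolutely continuous, $m'(0)\ge0$, and $m''\ge(m-\phi)_+$ almost everywhere.

**Lemma 4.** *We have $\lambda_*>0$, and (L) implies $\lambda_*<\infty$. If $\lambda_*=\infty$, there is no critical solution. If $\lambda_*<\infty$, then:*

- (i) *$y_*=y_{\lambda_*}$ is the smallest critical solution.*
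- (ii) *$y_\lambda(t)/y_*(t)\to\infty$ for every $\lambda>\lambda_*$.*
- (iii) *Every subsolution $m=O(t)$ satisfies $m\le y_*$. In type II, so does every subsolution $m=o(e^t)$.*

*Proof.* The set $\{\lambda:y_\lambda=O(t)\}$ is an interval containing $0$. We check that it is open in $[0,\infty)$. If $\lambda$ belongs to it, then $y_\lambda'\le A$ for some $A$. Choose $T$ such that $\phi(t)>\lambda+1+(A+1)t$ for $t\ge T$. For $\lambda'$ near $\lambda$, the tangent line to $y_{\lambda'}$ at $T$ stays below $\phi$ on $[T,\infty)$. It therefore coincides with $y_{\lambda'}$ there. This proves openness, and hence $\lambda_*>0$.

Under (L), (2.2) gives $\tau(\lambda)\ge\lambda-\int_0^\infty e^{-s}\phi\,ds>0$ for large $\lambda$. So $\lambda_*<\infty$.

(i) By openness, $y_*$ is not $O(t)$, so convexity gives $y_*/t\to\infty$. For $\lambda<\lambda_*$ we have $\lambda=\int_0^\infty e^{-s}\min(y_\lambda,\phi)\,ds$. Monotone convergence gives $\tau(\lambda_*)=0$.

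(ii) Write $Y=y_\lambda$ and $y=y_*$. Since
$$
(Y'y-Yy')'=Yy\big[(1-\phi/Y)_+-(1-\phi/y)_+\big]\ge0,
$$
the ratio $Y/y$ is nondecreasing. If it were bounded, convexity in $\lambda$ would give, for small $\varepsilon>0$,
$$
y_{\lambda_*-\varepsilon(\lambda-\lambda_*)}\ge y-\varepsilon(Y-y)\ge y/2.
$$
The left side is $O(t)$, a contradiction. (This device is familiar from uniqueness proofs of Marcus and Véron for semilinear equations.)

(iii) Suppose that $d=m-y_\lambda$ is positive somewhere. On a component of $\{d>0\}$ the function $d$ is convex, and $d'\ge0$ at the left endpoint. So the component is unbounded, and $m>y_\lambda$ eventually. This is impossible if $m=O(t)$ and $\lambda=\lambda_*$. In type II it is also impossible if $m=o(e^t)$ and $\lambda>\lambda_*$, because then $\tau(\lambda)>0$. In that case let $\lambda\downarrow\lambda_*$. ∎

**Invariance of the type.** Let $\omega_1\asymp\omega_2$ at infinity. Then $\phi_1\le A(1+\phi_2)$ and $\phi_2\le A(1+\phi_1)$ for some $A$. If $y$ solves one of the two equations, then $y/A-1$ is a subsolution of the other.

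If $\lambda_*^{(2)}<\infty$, Lemma 4(iii) bounds all $O(t)$ solutions of the first equation by $A(1+y_*^{(2)})$. Hence $\lambda_*^{(1)}<\infty$ and $y_*^{(1)}\le A(1+y_*^{(2)})$. By symmetry, $y_*^{(1)}\asymp y_*^{(2)}$.

If $W_2$ has type II, the same bound holds for every critical solution of the first equation. By Lemma 4(ii), $W_1$ then has type II. So the types agree.

## 3. Solutions and entire functions

We use the elementary fact that $\prod_k(1-z^2/r_k^2)\in\mathcal E$ whenever the positive numbers $r_k$ have counting function $o(r)$.

Put $\ell(t)=\log|1-e^{2t}|$ and
$$
K(t)=2t_++\sum_{j\ge1}\frac{e^{-2j|t|}}{j(4j^2-1)}.
$$
This kernel is the angular mean of $\log|1-z^2|$ that occurs in Carleman's formula. Since $\sum_j(4j^2-1)^{-1}=1/2$, the derivative $K'$ is continuous at $0$, and it is absolutely continuous. Moreover,
$$
K''(t)=\sum_{j\ge1}\frac{4j}{4j^2-1}e^{-2j|t|}>0\qquad(t\ne0).
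$$
The series give $K'\ge0$, $\int_{\mathbb R}K''=2$, and $K''(t)\le2e^{-2|t|}$ for $|t|\ge1$. They also give
$$
K-K''=\ell,\qquad K(t)\le\log(1+e^{2t})\le3K(t). \tag{3.1}
$$

**Proposition 5.** *Suppose $\lambda_*<\infty$. There is a constant $C$, depending only on $W$, such that every polynomial $F$ satisfies*
$$
M_F(r)\le\|F\|_Z\,e^{Cy_*(\log r)},\qquad r\ge1.
$$
*In type II this holds for all $F\in\mathcal E\cap Z$.*

*Proof.* Let $\|F\|_Z=1$ and $\widetilde F(z)=\int_0^zF$. Monotonicity of $W$ and Hölder's inequality give
$$
|\widetilde F(x)|\le(1+|x|)W(x). \tag{3.2}
$$
Let $g$ be the even or the odd part of $\widetilde F$, and put $H=1+g^2$. Then $H\in\mathcal E$ is even and $H(0)=1$. Also $\log|H|\le A(1+\omega)$ on $\mathbb R$, where $A$ depends only on $W$.

By Hadamard's theorem, $H(z)=\prod_k(1-z^2/z_k^2)$. By Jensen's formula, the numbers $|z_k|$ have counting function $o(r)$. The function $H_1(z)=\prod_k(1-z^2/|z_k|^2)$ thus belongs to $\mathcal E$, and
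$$
|H_1(x)|\le|H(x)|\quad(x\in\mathbb R),\qquad M_H(r)\le H_1(ir).
$$
Set $m(t)=\sum_kK(t-\log|z_k|)$. Then $m',m''\ge0$, and (3.1) gives
$$
m-m''=\log|H_1(e^t)|\le A(1+\phi)\quad\text{a.e.},\qquad m\le\log H_1(ie^t)\le3m.
$$
So $m/A-1$ is a subsolution. It is $o(e^t)$, and it is $O(t)$ if $F$ is a polynomial. Lemma 4(iii) yields $\log M_H(e^t)\le3A(1+y_*(t))$.

To conclude, use $M_g^2\le1+M_H$, Cauchy's estimate $M_F(r)\le M_{\widetilde F}(2r)$, the bound (2.1), and $y_*\ge\lambda_*>0$. ∎

In particular, when $\lambda_*<\infty$, polynomials that converge in $Z$ also converge locally uniformly in $\mathbb C$. This proves the inclusion $\subset$ in (1.2).

The next proposition goes in the opposite direction.

**Proposition 6.** *There are constants $c,C>0$, depending only on $W$, with the following property. Whenever $\tau(\lambda)=0$, there is a product $f_\lambda(z)=\prod_k(1-z^2/r_k^2)\in\mathcal E\cap X_0$, with $r_k>0$, such that $\|f_\lambda\|_{X_0}\le C\langle\lambda\rangle^C$ and*
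$$
\log f_\lambda(ir)\ge c\,\big(y_\lambda(\log r-3)-\lambda\big)-2\log r,\qquad r\ge e^3. \tag{3.3}
$$
*If $\lambda<\lambda_*$, then $f_\lambda$ is a polynomial.*

*Proof.* The natural density of zeros on the logarithmic scale is $y_\lambda''$. However, its potential at $x$ depends on values of the weight far beyond $x$. We cancel this contribution by moving part of the mass toward the origin.

*Step 1: the density.* Put $y=y_\lambda$ and $\psi=\min(y,\phi)$. On $(-\infty,0)$ set $y=\lambda$ and $\psi=0$. Then $\psi$ is nondecreasing on $\mathbb R$. Define
$$
a(s)=\min\{y(s),\psi(s+1)\}-\psi(s)\quad(s\ge0),\qquad a(s)=0\quad(s<0).
$$
Using (2.1), we get for $s\ge0$
$$
0\le a(s)\le y''(s),\qquad e^{-1}\psi(s+1)-\psi(s)\le a(s)\le\psi(s+1)-\psi(s). \tag{3.4}
$$
Thus
$$
b(s)=y''(s)-a(s)+a(s+1)
$$
is nonnegative, vanishes for $s<-1$, and is at most $(1+e)\lambda e^s$. We claim that, for an absolute constant $C_0\ge1$,
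$$
(\ell*b)(t)\le C_0\psi(t+3),\qquad t\in\mathbb R. \tag{3.5}
$$

For $t\le-1$ the left side is nonpositive, since $\ell<0$ on $(-\infty,0)$. Let $t>-1$, and put
$$
I=e^{2t}\int_{t+3}^\infty\psi(s)e^{-2s}\,ds<\infty.
$$
We have $\ell*b=\ell*y''+J*a$, where $J(s)=\ell(s+1)-\ell(s)$.

Since $K=t_+*K''$ and $y-\lambda=t_+*y''$, Tonelli's theorem gives $K*y''=K''*(y-\lambda)$. Therefore
$$
(\ell*y'')(t)=\big(K''*(y-\lambda-y'')\big)(t)\le(K''*\psi)(t)\le2\psi(t+3)+2I.
$$
Next, $J-2$ is integrable on $(-2,\infty)$. By (3.4), both the supremum and the integral of $a$ over $(-\infty,t+2]$ are at most $\psi(t+3)$. Hence
$$
\int_{-\infty}^{t+2}J(t-s)a(s)\,ds\le C\psi(t+3).
$$
For $s\le-2$ we have $J(s)=-\sum_{j\ge1}(e^{2j}-1)e^{2js}/j\le-6e^{2s}$. Using (3.4) again,
$$
\begin{aligned}
\int_{t+2}^\infty J(t-s)a(s)\,ds
&\le-6e^{2t}\int_{t+2}^\infty\big(e^{-1}\psi(s+1)-\psi(s)\big)e^{-2s}\,ds\\
&\le-6(e-1)I+6\psi(t+3).
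\end{aligned}
$$
Since $6(e-1)>2$, adding the three estimates proves (3.5).

*Step 2: the zeros.* Put $\delta=1/(2C_0)$ and
$$
n(r)=\delta\int_{-\infty}^{\log r-3}b(s)\,ds,\qquad u(z)=\int_1^\infty\log|1-z^2/r^2|\,dn(r).
$$
Then $n(1)=0$ and $0\le n'\le\lambda$. Since $\int_{-\infty}^tb=y'(t)+\int_t^{t+1}a$,
$$
\delta y'(\log r-3)\le n(r)\le\delta y'(\log r-2). \tag{3.6}
$$
So $n(r)=o(r)$, and $n$ is bounded if $\lambda<\lambda_*$. Also $u(\pm e^t)=\delta(\ell*b)(t-3)$, so (3.5) gives $u\le\omega/2$ on $\mathbb R$.

Following a classical rounding procedure (see [8]), let the $r_k$ have counting function $\lfloor n\rfloor$. Then
$$
\log f_\lambda(ir)\ge2\int_1^r\lfloor n(s)\rfloor\frac{ds}s,
$$
and (3.6) gives (3.3) with $c=2\delta$.

For the upper bound, let $x\in\mathbb R$, $v=1/\langle\lambda\rangle$ and $z=x+iv$. The zeros are real, so $|f_\lambda(x)|\le|f_\lambda(z)|$. Moreover,
$$
u(z)-u(x)\le\frac\lambda2\int_{\mathbb R}\log\Big(1+\frac{v^2}{(x-r)^2}\Big)dr=\pi\lambda v\le\pi.
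$$
For $r\ge1$ we have $(v/|z|)^2\le|1-z^2/r^2|\le1+|z|^2$. The square of the middle expression is quadratic in $r^{-2}$, so it has at most two intervals of monotonicity. Thus $r\mapsto\log|1-z^2/r^2|$ has total variation at most $C\log(\langle x\rangle\langle\lambda\rangle)$ on $[1,\infty)$.

Since $0\le n-\lfloor n\rfloor<1$, integration by parts bounds $\log|f_\lambda(z)|-u(z)$ by this variation. Consequently
$$
|f_\lambda(x)|\le e^\pi(\langle x\rangle\langle\lambda\rangle)^CW(x)^{1/2}.
$$
As $W$ grows faster than every power, this gives $f_\lambda\in X_0$ and the norm estimate. ∎

If $\lambda_*<\infty$, let $\lambda\uparrow\lambda_*$ in Proposition 6. Using (2.1) and $y_*/t\to\infty$, we obtain $c_1>0$ such that, for all real $r$ with $|r|$ large,
$$
\sup\{|P(ir)|:\ P\text{ a polynomial},\ \|P\|_{X_0}\le1\}\ge e^{c_1y_*(\log|r|)}. \tag{3.7}
$$

## 4. Proof of Theorem 1

We use two standard facts. A function in $\mathcal E$ is a polynomial if it has finitely many zeros (Hadamard). It is also a polynomial if it has polynomial growth on the imaginary axis (Phragmén–Lindelöf).

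### 4.1. Annihilating measures and dilations

Every functional on $Z$ is given by a finite complex measure $\mu$ with $\int|f|\,d|\mu|\le\|\mu\|\|f\|_Z$. Suppose that $\mu$ annihilates the polynomials, and put
$$
h(z)=\int\frac{d\mu(x)}{z-x}.
$$
For a polynomial $P$ we have $P(z)h(z)=\int P(x)(z-x)^{-1}d\mu(x)$. Thus
$$
|P(z)h(z)|\le\frac{\|\mu\|\,\|P\|_Z}{\operatorname{dist}(z,\operatorname{supp}\mu)}. \tag{4.1}
$$
For $F\in\mathcal E\cap Z$, consider the classical auxiliary function
$$
G_F(z)=\int\frac{F(z)-F(x)}{z-x}\,d\mu(x)=F(z)h(z)-\int\frac{F(x)}{z-x}\,d\mu(x). \tag{4.2}
$$
The second expression is valid off $\operatorname{supp}\mu$. The first integrand is bounded by $|F(z)|+|F(x)|$ if $|z-x|\ge1$, and by $M_{F'}(|z|+1)$ otherwise. Hence $G_F\in\mathcal E$.

By monotonicity of $W$, the map $f\mapsto f_\theta$ has norm at most $\theta^{-2}$ on $Z$ for $0<\theta\le1$. Continuous functions of compact support are dense in $Z$, so $f_\theta\to f$ in $Z$ as $\theta\uparrow1$.

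**Lemma 7.** *Let $F\in\mathcal E\cap Z$. If $G_{F_\theta}$ is a polynomial for every $\theta\in(0,1)$, then $\int F\,d\mu=0$.*

*Proof.* Otherwise $\int F_\theta\,d\mu\ne0$ for all $\theta$ near $1$. By (4.2) and dominated convergence,
$$
F_\theta(ir)h(ir)=G_{F_\theta}(ir)+\frac1{ir}\Big(\int F_\theta\,d\mu+o(1)\Big),\qquad r\to\pm\infty.
$$
For these $\theta$, therefore, $F_\theta(ir)h(ir)\sim c_\theta r^{k_\theta}$ with $c_\theta\ne0$ and an integer $k_\theta$. There are uncountably many $\theta$, so two values $\theta<\theta'$ give the same integer. Then $|F(i\theta'r)|\le C|F(i\theta r)|$ for large $|r|$.

Iterating this inequality shows that $F$ has polynomial growth on the imaginary axis. So $F$ is a polynomial and $\int F\,d\mu=0$, a contradiction. ∎

### 4.2. A local estimate

We need the following form of the two-constants theorem.

**(T)** *Let $g$ be holomorphic in the disc $D(\xi,\rho)$. Suppose that $|g|\le A$ on a diameter and $|g|\le Ae^N$ in the disc, where $N\ge1$. Then $|g|\le4A$ in $D(\xi,\rho/N)$.*

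Indeed, in either half-disc the harmonic measure of the semicircle at $z$ is at most $4|z-\xi|/(\pi\rho)$, and $e^{4/\pi}<4$.

Let $F\in\mathcal E\cap Z$ and $x\in\mathbb R$. By (3.2), its primitive is $O(\langle x\rangle W(|x|+1))$ on $[x-1,x+1]$. It is also $O(e^{\langle x\rangle})$ in $D(x,1)$. By (T) and Cauchy's estimate, $|F(z)|\le C\langle x\rangle^2W(|x|+1)$ for $|z-x|\le1/(2\langle x\rangle)$.

Apply this at $\theta x$, and note that $\theta|x|+1\le|x|$ for large $|x|$. For each $\theta\in(0,1)$ we obtain
$$
|F_\theta(z)|\le C_{F,\theta}\langle x\rangle^2W(x),\qquad x\in\mathbb R,\quad |z-x|\le\frac1{2\langle x\rangle}. \tag{4.3}
$$

### 4.3. A separating measure

The next lemma is a weak form of de Branges' description of extremal annihilating measures [5]. Its proof follows the finite-dimensional approach of Sodin and Yuditskii [11].

**Lemma 8.** *Let $F\in X_0\setminus\mathcal P_{X_0}$ be real. There is a real measure $\mu$ annihilating the polynomials such that $\int V\,d|\mu|\le1$, $\int F\,d\mu\ne0$, and*
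$$
|h(\xi+iv)|\le\frac1{|v|V(\xi)}\qquad(\xi\in\operatorname{supp}\mu,\ v\in\mathbb R\setminus\{0\}). \tag{4.4}
$$

*Proof.* Let $d=\operatorname{dist}(F,\mathcal P_{X_0})>0$. Consider the $n$-dimensional real space spanned by $F,1,x,\dots,x^{n-2}$. It carries a functional of norm one that annihilates these monomials and is at least $d$ at $F$.

The dual unit ball is the convex hull of the compact set $\{\pm\delta_x/V(x):x\in\mathbb R\}\cup\{0\}$. By Carathéodory's theorem, applied in a supporting hyperplane, our functional is given by a real measure $\mu_n$ with at most $n$ atoms and $\int V\,d|\mu_n|\le1$.

Its Cauchy transform $h_n$ is a nonzero rational function with at most $n$ simple poles, and $h_n(z)=O(z^{-n})$ at infinity. Hence $h_n=1/B_n$, where $B_n$ is a polynomial whose zeros are the atoms. At an atom $\xi$ we have $\mu_n(\{\xi\})=1/B_n'(\xi)$. Since all zeros of $B_n$ are real,
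$$
|B_n(\xi+iv)|\ge|v||B_n'(\xi)|\ge|v|V(\xi).
$$

Pass to a subsequence converging weak-* in $X_0^*$ to $\mu$. Then $\mu$ annihilates the polynomials and $\int F\,d\mu\ge d$. Also $h_n\to h$ locally uniformly off $\mathbb R$. Each point of $\operatorname{supp}\mu$ is a limit of atoms of the $\mu_n$, so (4.4) follows. ∎

### 4.4. Growth implies approximation

**Proposition 9.** *Suppose $\lambda_*<\infty$. If $F\in X_0$ is entire and $\log^+M_F(r)=O(y_*(\log r))$, then $F\in\mathcal P_{X_0}$.*

*Proof.* We have $F\in\mathcal E$, because $y_*=o(e^t)$. By considering $F(z)\pm\overline{F(\bar z)}$, we may assume that $F$ is real on $\mathbb R$.

Suppose $F\notin\mathcal P_{X_0}$. Take $\mu$ from Lemma 8, and put $\Lambda=\operatorname{supp}\mu$. By Lemma 7, there is $\theta\in(0,1)$ such that $G=G_{F_\theta}$ is not a polynomial.

*Step 1: $G$ has polynomial growth near $\Lambda$.* Let $\xi\in\Lambda$. By (4.2), (4.3) and (4.4),
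$$
|vG(\xi+iv)|\le C\langle\xi\rangle^4\qquad\text{for }|v|\le1/(2\langle\xi\rangle).
$$
Apply (T) to $(z-\xi)G(z)$ in $D(\xi,1/(2\langle\xi\rangle))$, with the vertical diameter and $N=\langle\xi\rangle$. The maximum principle then gives $|G|\le C\langle\xi\rangle^6$ in $D(\xi,1/(2\langle\xi\rangle^2))$. Consequently $|G(z)|\le C\langle z\rangle^6$ outside the open set
$$
\Omega=\{z:\operatorname{dist}(z,\Lambda)>1/(8\langle z\rangle^2)\}.
$$

The function $G$ has infinitely many zeros. Divide out six of them and multiply by a small constant. This gives a nonconstant $g\in\mathcal E$ with $|g|\le1$ outside $\Omega$. By (4.2) and the growth assumption on $F$, there is $C_1>0$ with
$$
|g(ir)|\le e^{C_1y_*(\log|r|)},\qquad|r|\ge1. \tag{4.5}
$$

*Step 2: iteration.* Fix $\xi_0\in\Lambda$. The ratio $\langle z\rangle/|z-\xi_0|$ is bounded on $\overline\Omega$. Put $k(z)=c_2h(z)/(z-\xi_0)^2$. If $c_2>0$ is small enough, (4.1) shows that the following statement holds for $s=0$:
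$$
|Pk|\,|g|^s\le1\ \text{ on }\overline\Omega,\quad\text{for every polynomial }P\text{ with }\|P\|_{X_0}\le1. \tag{4.6}
$$
Let $\varepsilon=c_1/(2C_1)$. We show that (4.6) for $s$ implies (4.6) for $s+\varepsilon$.

Take the supremum over $P$ in (4.6). By (3.7) and (4.5),
$$
|k(ir)|\,|g(ir)|^{s+\varepsilon}\le e^{-c_1y_*(\log|r|)/2}
$$
for large $|r|$. The right side decays faster than every power of $|r|$. Now fix $P$ with $\|P\|_{X_0}\le1$, and define
$$
w=\log^+\big(|Pk||g|^{s+\varepsilon}\big)\ \text{ in }\Omega,\qquad w=0\ \text{ outside }\Omega.
$$
On $\partial\Omega$ we have $|g|\le1$, so (4.6) gives $|Pk||g|^{s+\varepsilon}\le1$ there. Thus $w$ is continuous and subharmonic in $\mathbb C$. It is bounded on the imaginary axis. By (4.6) it also satisfies $w\le\varepsilon\log^+|g|=o(|z|)$.

The Phragmén–Lindelöf theorem in the left and right half-planes shows that $w$ is bounded. It is therefore constant. Since it vanishes on $\Lambda$, we get $w=0$. This proves (4.6) for $s+\varepsilon$.

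Hence (4.6) holds for arbitrarily large $s$. Taking $P$ to be a nonzero constant, we find that $|g|\le1$ at every point of $\Omega$ where $h\ne0$. The zeros of $h$ are isolated, because $\mu$ is real and nonzero. So $|g|\le1$ in $\Omega$, and hence in $\mathbb C$. This contradicts Liouville's theorem. ∎

### 4.5. Completion of the proof

*Formula (1.2).* It remains to prove the inclusion $\supset$. Let $F\in X$ be a transcendental entire function with the stated growth. Let $\mu\in X^*$ annihilate the polynomials.

Fix $\theta\in(0,1)$ and a polynomial $Q$ of degree five dividing $F_\theta$. By (4.3), $F_\theta/Q\in X_0$. By Proposition 9, it is a limit of polynomials in $X_0$. These polynomials also converge in $X$ and locally uniformly. Hence (4.1) gives $(hF_\theta/Q)(ir)=O(1/|r|)$.

By (4.2), $G_{F_\theta}$ has polynomial growth on the imaginary axis, so it is a polynomial. Lemma 7 gives $\int F\,d\mu=0$. By the Hahn–Banach theorem, $F\in\mathcal P_X$.

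*Type I.* Here $\lambda_*=\infty$, so every $f_\lambda$ is a polynomial. From (1.1), $y_\lambda(1)-\lambda\ge(\lambda-\phi(1))/2$. For fixed $r\ge e^4$, Proposition 6 therefore gives $f_\lambda(\pm ir)/\|f_\lambda\|_X\to\infty$ as $\lambda\to\infty$.

If $\mu\in X^*$ annihilates the polynomials, (4.1) forces $h(\pm ir)=0$ for all $r\ge e^4$. Then $h=0$ off $\mathbb R$, and so $\mu=0$. Thus $\mathcal P_X=X$.

*Type II.* By Proposition 5 and the relation $y_*=o(e^t)$, the right side of (1.2) equals $\mathcal E\cap X$.

*Type III.* Choose $\lambda>\lambda_*$ with $y_\lambda$ critical. Let $f\in\mathcal E\cap X_0$ be the corresponding product from Proposition 6. By (3.3), (2.1) and Lemma 4(ii),
$$
\frac{\log f(i\theta r)}{y_*(\log r)}\to\infty\qquad(r\to\infty)
$$
for each $\theta\in(0,1]$. In particular, $f$ has infinitely many zeros. The product formula then gives $f(i\theta r)/f(i\theta'r)\to0$ whenever $\theta<\theta'$.

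On the imaginary axis, a nontrivial linear combination of dilates is therefore asymptotic to its term with the largest $\theta$. By (1.2), it belongs to no $\mathcal P_X$.

The remaining assertions of Theorem 1 were proved in Section 2. ∎

## 5. Proof of Theorem 2

By Theorem 1, it suffices to exclude type III. Suppose that $y=y_*$ and a larger solution $Y$ are both critical. By Lemma 4, $Y/y\to\infty$.

The closed set $E=\{t:\phi(t)\le y(t)\}$ is unbounded, since $y$ is not eventually linear. By a *gap* we mean a complementary interval $(\alpha,\beta)$ of $E$ with $\alpha,\beta\in E$. On a gap, $y$ is linear and $y<\phi\le y(\beta)$.

**Condition (1.3).** Put $D_y(t)=t-\log(y+y')(t)$, and define $D_Y$ in the same way. Then $D_y\to\infty$ and $D_y'=\min(y,\phi)/(y+y')$. By (2.1),
$$
\tfrac12\min(1,\phi/y)\le D_y',\qquad D_Y'\le\min(1,\phi/Y).
$$
Fix $\sigma\in(0,1)$, and choose $T_0\in E$ such that $y\le\sigma^2Y$ on $[T_0,\infty)$. On $E\cap[T_0,\infty)$ we have $D_Y'\le2\sigma^2D_y'$.

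Consider a gap $(\alpha,\beta)$ beyond $T_0$. Since $y$ is positive and linear there, for $\alpha+\sigma(\beta-\alpha)\le t\le\beta$ we have
$$
\phi(t)\le y(\beta)\le y(t)/\sigma\le\sigma Y(t).
$$
So $D_Y'\le\sigma$ on this part of the gap, and $D_Y'\le1$ on the rest. Since $D_y'\ge1/2$ throughout the gap,
$$
\int_\alpha^\beta D_Y'\le2\sigma(\beta-\alpha)\le4\sigma\int_\alpha^\beta D_y'.
$$
Summing these estimates gives
$$
D_Y(T)\le4\sigma D_y(T)+C_\sigma,\qquad T\in E,\quad T\ge T_0. \tag{5.1}
$$
On the other hand, for large $T\in E$, (2.2) and (1.3) give
$$
e^{-D_Y(T)}\le\int_T^\infty e^{-t}\phi(t)\,dt\le C\big(e^{-T}\phi(T)\big)^\varepsilon\le Ce^{-\varepsilon D_y(T)}.
$$
This contradicts (5.1) when $4\sigma<\varepsilon$.

**(a)** The integral in (1.3) is $O(x^{\rho-1})$, and $\omega(x)\ge1$ for large $x$. So (1.3) holds with $\varepsilon=1-\rho$.

**(b)** Put $B=\omega(x)/x$. For $r\ge x$, subadditivity and monotonicity give $\omega(r)\le\lceil r/x\rceil\omega(x)\le2Br$. For large $x$, the integral in (1.3) is thus at most
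$$
\int_0^\infty\min(2B,Ct^{-q})\,dt=C'B^{1-1/q}.
$$

**(c)** There are $L>0$ and $\kappa<1$ such that $\phi(t-L)\le\kappa\phi(t)$ for large $t$. For a distant gap of length greater than $L$,
$$
\Big(1-\frac L{\beta-\alpha}\Big)y(\beta)\le y(\beta-L)\le\phi(\beta-L)\le\kappa y(\beta).
$$
So distant gaps have bounded length, and (2.1) gives $\phi\le Cy$ eventually. Hence $\min(Y,\phi)\le C\min(y,\phi)$ eventually. By (2.2), $Y\le2Cy$ eventually, a contradiction.

**(d)** By invariance of the type, we may assume that $\phi$ is convex. Then there are no gaps, because on a gap $\phi-y$ would be convex, positive inside, and zero at both ends. Conclude as in (c). This also gives a new proof of Borichev's theorem. ∎

## 6. Proof of Theorem 3

Take $\gamma=2$ for part (a) and $\gamma=1$ for part (b). We construct $\phi$ from left to right, together with the solutions $y=y_1$ and $Y=y_2$ of (1.1), keeping $\phi\le Y$. The aim is to make both solutions critical.

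To *raise $\phi$ from time $T$* means to put $\phi(t)=\phi(T)e^{\gamma(t-T)}$ until the first time at which $\phi=Y$. That time is finite, because (2.2) gives
$$
\int_0^\infty e^{-t}\min(Y,\phi)\,dt\le2. \tag{6.1}
$$

### The construction

Put $\phi=1/2$ on $[0,1]$, and raise $\phi$ from time $1$ until it meets $Y$ at a time $t_1$. Then $y'(t_1)>0$.

Suppose that $\phi$ is defined up to $t_n$ and that $\phi(t_n)=Y(t_n)$. Set
$$
\sigma=y'(t_n),\qquad S=Y'(t_n)\ge\sigma,\qquad N=8S/\sigma,\qquad\varepsilon=1/(4N).
$$
For a large number $a$, put $T=Na$ and $H=Y(t_n)+S(a-t_n)$. Note that $\varepsilon T=a/4$. Choose $a\ge2t_n$ so large that
$$
\tfrac12Sa\le H\le2Sa,\qquad H\le e^{a/2},\qquad Sa\ge n,\qquad T\le e^{T-a},
$$
and that $\eta(e^t)\le\varepsilon$ for all $t\ge a$. Define
$$
\phi(t)=Y(t_n)+S(t-t_n)\ \text{ on }[t_n,a],\qquad\phi(t)=H\ \text{ on }[a,T].
$$
Then raise $\phi$ from time $T$ until it meets $Y$ at $t_{n+1}$.

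By uniqueness, $Y=\phi$ on $[t_n,a]$. In particular $Y(a)=H$, and the inequality $\phi\le Y$ is preserved. By (2.1), the resulting continuous function satisfies
$$
0\le\phi'\le\gamma\phi\quad\text{almost everywhere}. \tag{6.2}
$$

### The weight has type III

On $[T-1,T]$ we have $y\ge\sigma(T-1-t_n)\ge\sigma T/2=4Sa$. Thus $y''\ge2Sa$ there, and $y'(t_{n+1})\ge n$. It follows that $y(t)/t\to\infty$.

On $[t_n,a]$ we have $\phi\ge y$. On $[a,t_{n+1}]$ we have $\phi(t)/t\ge H/T\ge y'(t_n)/16$. So $\phi(t)/t\to\infty$.

Put $\omega(x)=\phi(\log^+|x|)$. Then $e^\omega$ is a weight, and it satisfies (L) by (6.1). At every stage $e^{-a}Y(a)\le e^{-a/2}$, so $\tau(2)=0$. Both $y$ and $Y$ are therefore critical, and the weight has type III.

### Upper bounds

Let $T^+$ be the value of $T$ at the next stage. We estimate $\phi$ on $[T,T^+]$. By construction and (2.1),
$$
\phi(t_{n+1}+s)\le(1+s)\phi(t_{n+1}),\qquad0\le s\le T^+-t_{n+1}. \tag{6.3}
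$$

*The case $\gamma=2$.* On $[T,t_{n+1}]$,
$$
He^{2(t-T)}=\phi(t)\le Y(t)\le He^{t-a}.
$$
Hence $t_{n+1}\le2T$, and $\phi(t)\le e^{t-a/2}\le e^{(1-\varepsilon)t}$ on this interval. By (6.3), $\phi(t)\le2e^{(1-\varepsilon)t}$ on $[T,T^+]$. So for large $x$,
$$
\omega(x)\le2x^{1-\eta(x)}.
$$

*The case $\gamma=1$.* On $[T,t_{n+1}]$ we have $e^{-t}\phi(t)=He^{-T}$. By (2.2),
$$
(t_{n+1}-T)He^{-T}\le e^{-a}(Y+Y')(a)\le2He^{-a}.
$$
So $t_{n+1}\le3e^{T-a}$. On $[T,t_{n+1}]$ it follows that
$$
t^{1+\varepsilon}e^{-t}\phi(t)\le9e^{T-a+\varepsilon T}He^{-T}\le9.
$$
At $t=t_{n+1}+s\le T^+$, (6.3) bounds the left side by $9(1+s)^3e^{-s}\le33$. So for large $x$,
$$
\omega(x)\le33\,x/(\log x)^{1+\eta(x)}.
$$

### Regularization

Replacing $\omega$ by a comparable function preserves (L). By Theorem 1, it also preserves the type.

For (a), (6.2) gives $\omega(s)\le(s/x)^2\omega(x)$ for $s\ge x\ge1$. The function
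$$
\widetilde\omega(x)=\int_1^\infty\frac{x^4}{x^4+s^4}\,d\omega(s)
$$
is therefore finite. It is even, real analytic on $\mathbb R$, and strictly increasing on $[0,\infty)$. For $x\ge1$,
$$
\tfrac12(\omega(x)-\omega(1))\le\widetilde\omega(x)\le\omega(x)+4x^4\int_x^\infty\omega(s)s^{-5}\,ds\le3\omega(x).
$$
Take $W=e^{\widetilde\omega/6}$.

For (b), (6.2) shows that $\omega(x)/x$ is nonincreasing on $(0,\infty)$. Thus $\omega(s)\le(1+s/x)\omega(x)$ for all $s\ge0$ and $x>0$. The least concave majorant $\widehat\omega$ of $\omega$ on $[0,\infty)$ therefore satisfies $\omega\le\widehat\omega\le2\omega$.

This majorant is continuous. Being nonnegative, concave and unbounded, it is subadditive and strictly increasing. Take $W(x)=e^{\widehat\omega(|x|)/66}$. ∎
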